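# Signed arc length and the composition condition for analytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi proved that, for families of analytic functions on an interval, the composition condition is equivalent to the tree composition condition and to five related topological and integral conditions. We give a short elementary proof of the full theorem. The common inner function is the signed arc length of a curve whose coordinates are rational expressions in the given functions. The same construction handles finite and infinite families.

## 1. Introduction

### The theorem

Let $I=[a,b]$ with $a<b$. A function is *analytic* on a compact interval if it extends holomorphically to a neighbourhood of it. The neighbourhood may depend on the function.

A family $\mathcal F$ of functions $I\to\mathbb C$ satisfies the *tree composition condition* (TCC) if there are a tree $T$ and a continuous map $h:I\to T$ with $h(a)=h(b)$ such that every $f\in\mathcal F$ has the form $\tilde f\circ h$ with $\tilde f$ continuous on $T$. It satisfies the *composition condition* (CC) if one can take $T\subset\mathbb R$. We speak of *analytic CC* if, moreover, $h$ is analytic on $I$ and every $\tilde f$ is analytic on $T=h(I)$.

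Let $F=(f_1,\dots,f_n)$ be a finite tuple of analytic functions and put $\Gamma=F(I)$. Its iterated integrals are indexed by words $w$ in the letters $1,\dots,n$:
$$S_\emptyset=1,\qquad S_{wj}(t)=\int_a^t S_w(s)f_j'(s)\,ds .$$
Following [Br], consider these conditions.

- **(1a)** $F$ is a closed path that is contractible in $\Gamma$.
- **(1b)** $f_1,\dots,f_n$ satisfy TCC.
- **(1c)** $S_w(b)=0$ for every nonempty word $w$.
- **(2a)** $F$ is a closed path whose class lies in $[\pi_1(\Gamma),\pi_1(\Gamma)]$.
- **(2b)** $F$ lifts to a closed path in the covering of $\Gamma$ corresponding to $[\pi_1(\Gamma),\pi_1(\Gamma)]$.
- **(2c)** $\int_a^b M(F)f_j'\,dt=0$ for every monomial $M$ and every $j$.

It does not matter whether $M=1$ is included in (2c), since the cases $M=z_j$ and $M=z_j^2$ already force $f_j(a)=f_j(b)$. In [Br], $\Gamma$ is assumed to be Lipschitz triangulable. We need this only so that the covering in (2b) is defined.

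**Theorem 1** (Brudnyi [Br, Theorem 1.2]). *Let $\mathcal F$ be any family of complex-valued analytic functions on $I$.*

1. *If $\mathcal F$ satisfies CC, then every finite subfamily satisfies all six conditions.*
2. *Suppose that every finite subfamily satisfies at least one of the six conditions, and that its image $\Gamma$ is polynomially convex if this condition is (1c) or (2c). Then $\mathcal F$ satisfies analytic CC.*

In [Br], polynomial convexity is assumed for all finite subfamilies. It is automatic for real-valued functions. It cannot be omitted for (1c) and (2c), as $e^{it}$ on $[0,2\pi]$ shows.

### Previous proofs

The only proof of the general theorem that I know of is Brudnyi's. It places the curve in a one-dimensional complex space using Remmert's proper mapping theorem, normalizes and uniformizes that space, and analyses the deck group together with an antiholomorphic involution. A case analysis in homology then treats finite families, and a separate stabilization argument treats infinite ones. The equivalences within (1a)–(1c) and within (2a)–(2c) are imported from his earlier work.

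Special classes of functions have been treated separately. Brudnyi and Yomdin [BY] showed that TCC and CC agree for real entire or rational functions, but differ for piecewise linear ones. Moment or iterated-integral criteria for CC were obtained for polynomials by Pakovich [P], and for trigonometric polynomials by Cima, Gasull and Mañosas [CGM] and by Giné, Grau and Llibre [GGL]. The arguments for these algebraic classes use Lüroth's theorem, which does not apply to general analytic functions.

### What is new

The contribution is the proof. We adjoin finitely many rational expressions in the given functions to remove the cusps of the curve, and take $h$ to be the signed arc length of the resulting curve. Every member of $\mathcal F$ is then an analytic function of $h$. If $h(a)\ne h(b)$, an explicit line integral is nonzero.

This argument is Section 2. It uses only power series in one variable, the inverse function theorem and compactness. It needs no complex spaces, uniformization or homology, and no additional step for infinite families.

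Section 3 deduces all the equivalences from textbook facts, without using Brudnyi's earlier theorems. The appendix, which Theorem 1 does not need, recovers the auxiliary factorization theorem of [Br] as well.

Several ingredients are familiar. Passing to the field generated by the functions is borrowed from the Lüroth arguments. Step 1 below is the usual argument for a uniformizer of a discrete valuation. Arc length as an analytic parameter on *regular* curves is studied in [GNP]. Lemma 3 is a form of a standard fact about analytic immersions; compare [H, Lemma 2.1] and [Bo, §3].

## 2. The core of the proof

**Lemma 2.** *Let $\mathcal F$ be a family of real-valued analytic functions on $I$, not all constant. There is a nonconstant analytic function $h:I\to\mathbb R$ with the following properties, where $J=h(I)$.*

*(a) Every $f\in\mathcal F$ equals $\tilde f\circ h$ with $\tilde f$ analytic on $J$.*

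*(b) There are $f_1,\dots,f_n\in\mathcal F$ and an analytic curve $\gamma:J\to\mathbb R^N$ with $|\gamma'|=1$, whose first $n$ coordinates are $G=(\tilde f_1,\dots,\tilde f_n)$, such that*
$$Q(G)\,\gamma=P(G),\qquad Q(G)\not\equiv0, \tag{1}$$
*for some polynomial $Q$ and polynomial map $P$. The list $f_1,\dots,f_n$ can be made to begin with any prescribed finite list of members of $\mathcal F$.*

*Proof.* Let $K$ be the field of meromorphic functions on $I$ generated by $\mathbb R$ and $\mathcal F$. For $t\in I$, let $m(t)$ be the least positive order of vanishing at $t$ of a nonzero element of $K$. It exists because $f-f(t)\in K$ for $f\in\mathcal F$.

**Step 1.** *If $u\in K$ has order $m=m(t)$ at $t$, then every $g\in K$ without a pole at $t$ is, near $t$, a convergent power series in $u$.*

Choose a real analytic coordinate $s$ centred at $t$ with $u=\pm s^m$, and expand $g=\sum c_ks^k$. Suppose that $c_k\neq0$ for some $k$ not divisible by $m$, and take the least such $k$. The terms before $c_ks^k$ form a polynomial in $u$. Subtract this polynomial from $g$ and divide by $u^{\lfloor k/m\rfloor}$. The result lies in $K$ and has order strictly between $0$ and $m$, a contradiction.

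**Step 2.** *Definition of $h$.*

For each $t\in I$ choose $u\in K$ of order $m(t)$ at $t$. Replacing $u$ by $u/(1+u^2)$, we may assume that it has no poles on $I$. At every point $\tau\neq t$ close to $t$, the function $u-u(\tau)$ has order $1$, which must then be $m(\tau)$. By compactness, there is a tuple $U=(u_1,\dots,u_N)$ of elements of $K$, analytic on $I$, such that

> for every $t\in I$, some $u_j-u_j(t)$ has order $m(t)$ at $t$.

The $u_j$ are rational functions of a finite tuple $F=(f_1,\dots,f_n)$ from $\mathcal F$, which may begin with any prescribed members. Enlarge $U$ by placing $F$ in front of it. Clearing denominators gives $Q(F)U=P(F)$ with $Q(F)\not\equiv 0$.

The function $|U'|^2=\sum_j (u_j')^2$ has finitely many zeros in $I$, all of even order. So $|U'|^2=p^2v$, where $p$ is a real polynomial and $v$ is positive and analytic on $I$. Define the signed arc length
$$h(t)=\int_a^t p(s)\sqrt{v(s)}\,ds .$$
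It is analytic and nonconstant, and $(h')^2=|U'|^2$.

**Step 3.** *Every $g\in K$ without poles on $I$ equals $\tilde g\circ h$ with $\tilde g$ analytic on $J$.*

First fix $t\in I$, and take $u=u_j-u_j(t)$ of order $m(t)$. By Step 1, $U=A(u)$ near $t$, where $A$ is analytic near $0$ and its $j$-th coordinate has derivative $1$. In particular, $|A'|$ is positive and analytic. By the identity theorem, $h'=\pm|A'(u)|\,u'$ near $t$ with a fixed sign. Thus $h=H(u)$, where $H$ is analytic and $H'=\pm|A'|\ne0$. Inverting $H$ and using Step 1 again, we see that $g$ is an analytic function of $h$ near $t$.

Hence there are points $a=t_0<\dots<t_r=b$ and analytic functions $g_k$ on open intervals $J_k$ such that $g=g_k\circ h$ near $[t_{k-1},t_k]$. Suppose inductively that $g=\tilde g\circ h$ near $[a,t_{k-1}]$, with $\tilde g$ analytic on an open interval $J'$. Both formulas hold near $t_{k-1}$, where $h$ is nonconstant. So $\tilde g=g_k$ on an interval of positive length, and therefore on the whole interval $J'\cap J_k$. The two functions thus define one analytic function on $J'\cup J_k$, which completes the induction.

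Step 3 gives (a), and it also gives $U=\gamma\circ h$ with $\gamma$ analytic on $J$. From $(h')^2=|\gamma'(h)|^2(h')^2$ we get $|\gamma'|=1$. From $Q(F)U=P(F)$ we get (1). ∎

The next lemma says that a unit-speed analytic curve cannot retrace an arc backwards.

**Lemma 3.** *Let $\gamma:J\to\mathbb R^N$ be analytic with $|\gamma'|=1$. Extend it holomorphically near $J$, and put $Z=\{(z,w):\gamma(z)=\gamma(w)\}$. If $(x,y)\in J\times J$ is a non-isolated point of $Z$, then $\gamma(x+s)=\gamma(y+s)$ for all small $s$.*

*Proof.* Choose a real linear form $\ell$ that vanishes on neither $\gamma'(x)$ nor $\gamma'(y)$. Near $(x,y)$, the equation $\ell(\gamma(z))=\ell(\gamma(w))$ is equivalent to $w=\sigma(z)$, where $\sigma$ is holomorphic, real on the real axis, and $\sigma(x)=y$. The zeros of $\gamma\circ\sigma-\gamma$ accumulate at $x$, so $\gamma\circ\sigma=\gamma$ near $x$. Since $\gamma$ has unit speed, $\sigma'\equiv1$ or $\sigma'\equiv-1$.

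In the second case, $\gamma(x+y-z)=\gamma(z)$ near $x$, and hence near the whole segment between $x$ and $y$. Differentiating at its midpoint gives $\gamma'\big(\tfrac{x+y}2\big)=0$, which is impossible. So $\sigma(x+s)=y+s$. ∎

We now introduce one more condition on a finite tuple $F$:
$$\int_a^b\psi(F(t))\,f_j'(t)\,dt=0\quad\text{for every continuous }\psi:\Gamma\to\mathbb C\text{ and every }j. \tag{N}$$

**Proposition 4.** *Let $\mathcal F$ be a family of complex-valued analytic functions on $I$. If every finite subfamily satisfies (N), then $\mathcal F$ satisfies analytic CC.*

*Proof.* Replace each function by its real and imaginary parts on $I$. These are analytic. The hypothesis persists, as one sees by taking real and imaginary parts in (N) with $\psi$ real. So we may assume that $\mathcal F$ is real-valued. If all its members are constant, take $h=0$.

Otherwise apply Lemma 2 with $f_1$ nonconstant, and write $g=\tilde f_1$ for the first coordinate of $\gamma$. It remains to show that $h(a)=h(b)$. Suppose not.

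The set $Z$ of Lemma 3 has at most countably many isolated points, and $Q(G)\,g'$ has finitely many zeros in $J$. So we can choose $x$ strictly between $h(a)$ and $h(b)$ that is neither such a zero nor the first coordinate of an isolated point of $Z$.

If $y\in J$ and $G(y)=G(x)$, then $\gamma(y)=\gamma(x)$ by (1), and so $g'(y)=g'(x)\ne0$ by Lemma 3. Hence $G(x)$ lies outside the compact set
$$B=\{G(y):y\in J,\ g'(y)g'(x)\le0\}.$$
Let $\psi$ be the distance to $B$, or $\psi=1$ if $B$ is empty. The continuous function $y\mapsto\psi(G(y))\,g'(y)g'(x)$ is nonnegative on $J$ and positive at $x$. Therefore
$$\int_a^b\psi(F)\,f_1'\,dt=\int_{h(a)}^{h(b)}\psi(G(y))\,g'(y)\,dy\neq0,$$
contrary to (N). ∎

## 3. Proof of Theorem 1

It remains to connect the six conditions with (N). The arguments are standard.

**(1b) ⇒ (1a) ⇒ (2a) ⇔ (2b).** Let $F=\tilde F\circ h$, where $h$ is a loop in a tree. Then $h$ contracts within the subtree $h(I)$, which $\tilde F$ maps into $\Gamma$. This gives (1a), which trivially gives (2a). The last equivalence is the lifting criterion for coverings.

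**(2a) ⇒ (N).** Let $p$ be a real polynomial on $\mathbb C^n=\mathbb R^{2n}$, and let $\lambda$ be $\operatorname{Re}z_j$ or $\operatorname{Im}z_j$. The closed plane curve $c=p(F)+i\lambda(F)$ is $C^1$, so its image has area zero.

For $w\notin c(I)$, the map $p+i\lambda$ sends $\Gamma$ into $\mathbb C\setminus\{w\}$, whose fundamental group is abelian. By (2a), the winding number of $c$ about $w$ is therefore zero.

Let $\Delta$ be an open disc centred at $0$ and containing $c(I)$. The Cauchy–Pompeiu formula gives $\int_\Delta (z-w)^{-1}dA(w)=\pi\bar z$ for $z\in\Delta$. By Fubini's theorem,
$$0=\int_\Delta\Big(\frac1{2\pi i}\oint_c\frac{dz}{z-w}\Big)dA(w)=\frac1{2i}\oint_c\bar z\,dz=\int_a^bp(F)\,(\lambda\circ F)'\,dt .$$
Thus $\int_a^b p(F)f_j'\,dt=0$, and the Weierstrass approximation theorem gives (N).

**(1c) ⇒ (2c).** For a holomorphic polynomial $M$,
$$M(F(t))=M(F(a))+\sum_j\int_a^t(\partial_jM)(F)\,f_j'\,ds .$$
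By induction on the degree, $M(F)$ is a linear combination of the functions $S_w$. So $\int_a^bM(F)f_j'\,dt$ is a linear combination of the numbers $S_{wj}(b)$, which vanish.

**(2c) ⇒ (N) when $\Gamma$ is polynomially convex.** It suffices to show that holomorphic polynomials are dense in $C(\Gamma)$. For real-valued $F$ this is the Weierstrass theorem. In general we use two classical results, both in [G].

- *Hartogs–Rosenthal.* If $X\subset\mathbb C$ is compact and has area zero, then the rational functions with poles off $X$ are dense in $C(X)$.
- *Oka–Weil.* A function holomorphic near a compact polynomially convex set in $\mathbb C^n$ is a uniform limit of polynomials on that set.

The set $f_j(I)$ has area zero. So on $\Gamma$ the function $\bar z_j$ is a uniform limit of rational functions of $z_j$ that are holomorphic near $\Gamma$, and hence a uniform limit of polynomials. The Stone–Weierstrass theorem now gives the density.

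**Analytic CC ⇒ (1c).** Put $\tilde S_\emptyset=1$ and $\tilde S_{wj}(x)=\int_{h(a)}^x\tilde S_w(y)\,\tilde f_j'(y)\,dy$. By induction, $S_w=\tilde S_w\circ h$. Since $h(b)=h(a)$, we get $S_w(b)=0$ for every nonempty $w$.

**Conclusion.** Under the hypothesis of part 2, every finite subfamily satisfies (N). Proposition 4 then gives analytic CC.

For part 1, CC gives (1b) for every finite subfamily, and hence (1a), (2a) and (2b). By part 2 it also gives analytic CC, and hence (1c) and (2c). ∎

## Appendix. The factorization theorem

Brudnyi derives Theorem 1 from the following result. We did not need it, but it also follows from Lemmas 2 and 3.

**Theorem 5** ([Br, Theorem 1.3]). *Let $F:\Omega\to\mathbb C^n$ be a nonconstant holomorphic map on a domain $\Omega\supset I$, with $F(I)\subset\mathbb R^n$. There are a domain $D$ with $I\subset D\Subset\Omega$ and nonconstant holomorphic maps $h_0:D\to\mathbb C$ and $G_0:h_0(D)\to\mathbb C^n$ such that $F=G_0\circ h_0$ on $D$, $|h_0|=1$ on $I$, and $G_0$ is injective outside a finite set $E$.*

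*If $F=G_1\circ h_1$ is another holomorphic factorization on a domain $D_1$ with $I\subset D_1\Subset\Omega$, where $h_1:D_1\to\mathbb C$, then there is a holomorphic map $q:h_1(D\cap D_1)\to h_0(D)$ with $h_0=q\circ h_1$ on $D\cap D_1$ and $G_1=G_0\circ q$ on $h_1(D\cap D_1)$.*

*Proof.* Apply Lemma 2 to the coordinates of $F$, so that $F=G\circ h$.

Suppose first that $\gamma(x+s)=\gamma(y+s)$ for some $x<y$ in $J$ and all small $s$. Repeating $\gamma|_{[x,y]}$ then extends $\gamma$ to a periodic analytic map on $\mathbb R$. Let $L$ be its least positive period. If there is no such pair, take any $L$ greater than the length of $J$.

Put $e(z)=\exp(2\pi iz/L)$. In both cases $\gamma=\beta\circ e$, where $\beta$ is holomorphic near $X=e(J)$ and $\beta'\ne0$ on $X$. Also in both cases, if $x,y\in J$ and $\gamma(x+s)=\gamma(y+s)$ for small $s$, then $e(x)=e(y)$.

The set $Y=\{(z,w):z\ne w,\ \beta(z)=\beta(w)\}$ has no accumulation point in $X\times X$. Indeed, by Lemma 3 such a point would lie on the diagonal, whereas $\beta$ is injective near each point of $X$. By compactness, $X$ has a connected open neighbourhood $W$, relatively compact in the domain of $\beta$, for which $Y\cap(W\times W)$ is finite.

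Let $G_0$ consist of the first $n$ coordinates of $\beta$. By (1), $Q(G_0)\beta=P(G_0)$, and $Q(G_0)$ has finitely many zeros in $W$. So $G_0$ is injective on $W$ outside a finite set $E$. To prove the first assertion, take $h_0=e\circ h$ on a domain $D\supset I$ so thin that $h_0(D)\subset W$.

For the second assertion, let $z,w\in D\cap D_1$ satisfy $h_1(z)=h_1(w)=c$. Since $h_1$ is open, there are sequences $z_k\to z$ and $w_k\to w$ with $h_1(z_k)=h_1(w_k)\neq c$. The set $h_0^{-1}(E)$ has no accumulation point in $D$, so for large $k$ it contains neither $z_k$ nor $w_k$. Then $F(z_k)=F(w_k)$ gives $h_0(z_k)=h_0(w_k)$, and in the limit $h_0(z)=h_0(w)$.

Thus $h_0=q\circ h_1$ for a function $q$, which is continuous because $h_1$ is open. Local inverses of $h_1$ show that $q$ is holomorphic in a punctured neighbourhood of each point. By the removable singularity theorem it is holomorphic everywhere. Finally, $G_1\circ h_1=F=G_0\circ q\circ h_1$ gives $G_1=G_0\circ q$. ∎
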